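\documentclass[11pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref,enumerate}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{{\bf 1}_{(#1)}}
\newcommand{\oV}{\overline{V}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{\textsc{tv}}

\title{A short proof of cutoff for the mean-field zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merle and Salez determined the first-order mixing time of the unit-rate zero-range process on the complete graph, from every initial configuration, when the number $n$ of sites diverges and the density converges. We give a short and self-contained proof of their theorem. The starting point is an explicit quadratic function of the configuration whose drift is exactly $-1$ as long as a given site is occupied. Its initial value is the mixing time, and its exponential controls both the dissolution of the high sites and the coalescence of a standard coupling. No fluid limit, entropy computation or spectral gap estimate is needed. The argument also bounds the error by $\cO(\sqrt{n\log n})$, uniformly in the initial configuration.
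\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and results}

The \emph{zero-range process} of Spitzer \cite{Spitzer} is a particle system in which jump rates depend on the occupancy of the departure site. We consider its unit-rate, mean-field version: $m$ particles sit on the sites $[n]:=\{1,\ldots,n\}$, and every occupied site sends one particle to a uniform destination at rate $1$. This is the Markov chain on $\Omega:=\{\eta\in\dZ_+^n\colon \eta_1+\cdots+\eta_n=m\}$ with generator
\begin{eqnarray*}
(\cL f)(\eta) & := & \frac 1n\sum_{i,j\in[n]}\ind{\eta_i>0}\left(f(\eta+\delta^j-\delta^i)-f(\eta)\right),
\end{eqnarray*}
where $\delta^1,\ldots,\delta^n$ is the canonical basis of $\dZ^n$. The chain is irreducible and has symmetric rates, so the rows of $P_t:=e^{t\cL}$ converge to the uniform law $\pi$. The \emph{mixing time} from $\eta\in\Omega$ is
\begin{eqnarray*}
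\tmix(\eta;\varepsilon) & := & \min\left\{t\ge 0\colon \|P_t(\eta,\cdot)-\pi\|_{\tv}\le\varepsilon\right\},\qquad \varepsilon\in(0,1).
\end{eqnarray*}
Both $m$ and $\eta$ depend implicitly on $n$, and limits are taken in the regime
\begin{eqnarray}
\label{assume:sparse}
n\to\infty, & \qquad & \frac mn\to\rho\in(0,\infty).
\end{eqnarray}
Our purpose is to give a simple proof of the main result of \cite{MS}.

\begin{theorem}[Merle and Salez]\label{th:main}
In the regime (\ref{assume:sparse}), suppose that $\eta_1\ge\ldots\ge\eta_n$ and that $\eta_k/n\to u_k$ for every $k\ge 1$. Then, for every fixed $\varepsilon\in(0,1)$,
\begin{eqnarray}
\label{eq:main}
\frac{\tmix(\eta;\varepsilon)}{n} & \xrightarrow[n\to\infty]{} & (1+\rho)u_1-\frac 12\sum_{i=1}^\infty u_i^2.
\end{eqnarray}
\end{theorem}

The whole proof revolves around the observables
\begin{eqnarray}
\label{def:H}
H_k(\eta) \ := \ \kappa\,\eta_k-\frac{S(\eta)}{2(n-1)}, & \textrm{ where } & \kappa:=1+\frac{m}{n-1},\qquad S(\eta):=\sum_{i=1}^n\eta_i^2,
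\end{eqnarray}
and their maximum $T(\eta):=\max_{k\in[n]}H_k(\eta)$. It yields the following more precise statement.

\begin{theorem}[Uniform estimate]\label{th:uniform}
In the regime (\ref{assume:sparse}), for every fixed $\varepsilon\in(0,1)$,
\begin{eqnarray*}
\max_{\eta\in\Omega}\left|\tmix(\eta;\varepsilon)-T(\eta)\right| & = & \cO\left(\sqrt{n\log n}\right).
\end{eqnarray*}
\end{theorem}

Theorem \ref{th:main} follows at once. Under its assumptions we have $\eta_i\le m/i$, so that $S(\eta)/n^2\to\sum_iu_i^2$ by dominated convergence. Hence $T(\eta)/n=H_1(\eta)/n$ tends to the right-hand side of (\ref{eq:main}).

The worst case can also be read off. Writing $h=\|\eta\|_\infty$, we have $T(\eta)\le\kappa h-\frac{h^2}{2(n-1)}$, and this bound increases with $h\in[0,m]$. Thus $T$ is largest when one site holds all the particles, in which case it equals $m+\frac{m^2}{2(n-1)}$.

\begin{corollary}[Cutoff, \cite{MS}]
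In the regime (\ref{assume:sparse}), for every fixed $\varepsilon\in(0,1)$,
\begin{eqnarray*}
\frac 1n\max_{\eta\in\Omega}\tmix(\eta;\varepsilon) & \xrightarrow[n\to\infty]{} & \rho+\frac{\rho^2}{2}.
\end{eqnarray*}
\end{corollary}

\subsection{The countdown heuristic}

In the language of \cite{MS}, sites of height $\Theta(n)$ form a \emph{solid} phase, the others form a \emph{liquid} phase, and mixing occurs when the solid has dissolved. The height of an occupied site has drift $r-1$, where $r$ is the proportion of occupied sites. It therefore seems necessary to find out how $r$ evolves, and this is what the existing proofs do.

We eliminate $r$ instead. The drift of $S$ is also an affine function of $r$, and $H_k$ is the combination of $\eta_k$ and $S$ in which $r$ cancels. What is left is a countdown: $H_k$ decreases at mean speed $1$ until site $k$ is empty, whatever the rest of the system does. By the time the highest site is emptied, all heights should be $o(n)$, and then so is $H_k$. The time elapsed should thus be close to $T(\eta)$.

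\subsection{Proof outline}

From now on we assume that $n\ge 4$, and we fix a constant $K$, independent of $n$, such that $\kappa\le K$. In particular $m\le Kn$. Since $0\le S(\eta)\le m\|\eta\|_\infty$, we have
\begin{equation}
\label{sandwich}
\|\eta\|_\infty \ \le \ T(\eta) \ \le \ K\|\eta\|_\infty \ \le \ K^2n.
\end{equation}
We call a configuration \emph{liquid} if it belongs to
\begin{eqnarray*}
\cA \ := \ \left\{\xi\in\Omega\colon\|\xi\|_\infty\le w\right\}, & \textrm{ where } & w \ := \ (8K^4+2)\sqrt{n\log n}.
\end{eqnarray*}
There are two steps. Section \ref{sec:countdown} shows that the system becomes liquid at time $T(\eta)+\cO(w)$.

\begin{proposition}[Dissolution time]\label{pr:dissolution}
For all large enough $n$, all $\eta\in\Omega$ and all $t\ge 0$,
\begin{enumerate}[(i)]
\item if $t\le T(\eta)-(K+1)w$, then $P_t(\eta,\cA)\le 1/n^2$;
\item if $t\ge T(\eta)$, then $P_t(\eta,\cA^c)\le 3K/n$.
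\end{enumerate}
\end{proposition}

Section \ref{sec:memory} shows that a liquid initial state is forgotten in time $\cO(w)$.

\begin{proposition}[Loss of memory]\label{pr:memory}
There are constants $c,C>0$, depending only on $K$, such that for all $x,y\in\Omega$ and all $t\ge 0$,
\begin{eqnarray*}
\left\|P_t(x,\cdot)-P_t(y,\cdot)\right\|_{\tv} & \le & Cn\exp\left\{\max(\|x\|_\infty,\|y\|_\infty)-ct\right\}.
\end{eqnarray*}
\end{proposition}

The two are combined in Section \ref{sec:conclusion}. Besides the coupling inequality, the only general fact we use is that for any Markov generator $\cL$ on a finite set, any real function $f$ and any $\lambda\in\dR$,
\begin{eqnarray}
\label{gronwall}
\cL f\le\lambda f & \Longrightarrow & e^{t\cL}f\le e^{\lambda t}f\quad\textrm{ for all }t\ge 0.
\end{eqnarray}
Indeed, $t\mapsto e^{-\lambda t}e^{t\cL}f$ has derivative $e^{-\lambda t}e^{t\cL}(\cL f-\lambda f)\le 0$.

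\subsection{Related works}

The original proof \cite{MS} goes through propagation of chaos, entropy production for the limiting equation, the spectral gap bound of Morris \cite{Morris}, and a hydrodynamic limit for the solid phase. The simplest proof we know of is that of Hermon and Salez \cite{HS}, which covers all bounded non-decreasing rates; see Tran \cite{Tran} for unbounded ones. Hermon and Salez replace entropy and the spectral gap with the path coupling method of Bubley and Dyer \cite{BD}. They still need a large deviation bound on the number of empty sites, a multi-stage analysis of the coupling, and the hydrodynamic limit, with its local equilibrium estimate and its non-Lipschitz differential equation.

The division of the proof into dissolution and fast mixing comes from \cite{MS}. The coupling of Section \ref{sec:tags} and the interpolation along a path in Section \ref{sec:proofmemory} come from \cite{HS}. Our contribution is the use of $H_k$, which removes the hydrodynamic limit and every estimate on the number of empty sites, and reduces the analysis of the coupling to a Lyapunov inequality. The underlying identity is special to constant rates, so we do not recover the more general theorem of \cite{HS}. On the other hand, the error term in Theorem \ref{th:uniform} improves on the $o(n)$ of \cite{MS,HS}, and is within a factor $\sqrt{\log n}$ of the cutoff width conjectured in \cite{MS}.

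The tools themselves are classical. Quadratic test functions have long been used to obtain information on idle servers in queueing networks \cite{BPT,KK}. For the related repeated balls-into-bins process, Los and Sauerwald \cite{LS} bound the drift of the sum of squares in terms of the number of empty bins, in order to prove a lower bound on the maximum load. Exponentiating a function with negative drift is the method of Hajek \cite{Hajek}. Finally, adding a bounded function to a Lyapunov function to obtain a contraction is in the spirit of the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

\section{Countdown for the solid phase}
\label{sec:countdown}

\subsection{An exact drift identity}

The two lemmas below hold for any number $m\ge 0$ of particles such that $\kappa\le K$.

\begin{lemma}[Unit drift]\label{lm:drift}
For all $k\in[n]$ and $\eta\in\Omega$, we have $(\cL H_k)(\eta)=-1+\kappa\ind{\eta_k=0}$.
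\end{lemma}

\begin{proof}
Let $r:=\frac 1n\sum_i\ind{\eta_i>0}$. The image of the coordinate $\eta_k$ under $\cL$ is $r-\ind{\eta_k>0}$. A jump from $i$ to $j\ne i$ increases $S$ by $2(\eta_j-\eta_i+1)$, and $\sum_{j\ne i}(\eta_j-\eta_i+1)=m+n-1-n\eta_i$. Therefore,
\begin{equation*}
\frac{(\cL S)(\eta)}{2(n-1)} \ = \ \frac{1}{n(n-1)}\sum_{i\colon\eta_i>0}\left(m+n-1-n\eta_i\right) \ = \ \kappa r-(\kappa-1).
\end{equation*}
Subtracting this from $\kappa\left(r-\ind{\eta_k>0}\right)$ gives the claim.
\end{proof}

\begin{lemma}[Exponential drift]\label{lm:exp}
For all $k\in[n]$ and all real $\theta$ with $|\theta|\le\frac{1}{2K}$,
\begin{eqnarray*}
\cL e^{\theta H_k} & \le & \left(8K^2\theta^2-\theta\right)e^{\theta H_k}+K\max(\theta,0).
\end{eqnarray*}
\end{lemma}

\begin{proof}
Fix $\eta\in\Omega$. Set $\Delta_{ij}:=H_k(\eta+\delta^j-\delta^i)-H_k(\eta)$ if $\eta_i>0$, and $\Delta_{ij}:=0$ otherwise. For $i\ne j$,
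\begin{eqnarray*}
|\Delta_{ij}| & \le & \kappa\left(\ind{i=k}+\ind{j=k}\right)+\frac{\eta_i+\eta_j}{n-1}.
\end{eqnarray*}
Hence $|\Delta_{ij}|\le 2K$ and $\frac 1n\sum_{i\ne j}|\Delta_{ij}|\le 4K$, so that $\frac 1n\sum_{i\ne j}\Delta_{ij}^2\le 8K^2$. Using $e^z-1\le z+z^2$ for $|z|\le 1$, and then Lemma \ref{lm:drift}, we get
\begin{equation*}
\frac{(\cL e^{\theta H_k})(\eta)}{e^{\theta H_k(\eta)}} \ = \ \frac 1n\sum_{i\ne j}\left(e^{\theta\Delta_{ij}}-1\right) \ \le \ 8K^2\theta^2-\theta+\theta\kappa\ind{\eta_k=0}.
\end{equation*}
If $\theta\le 0$, we discard the last term. If $\theta>0$, we note that $e^{\theta H_k(\eta)}\le 1$ whenever $\eta_k=0$.
\end{proof}

\subsection{Proof of the dissolution estimate}

\begin{proof}[Proof of Proposition \ref{pr:dissolution}]
Let $\theta:=\sqrt{(\log n)/n}$, with $n$ so large that $\theta\le\frac{1}{16K^2}$. Write $T=T(\eta)$. By (\ref{sandwich}) and the definition of $w$,
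\begin{eqnarray*}
e^{8K^2\theta^2T}\ \le\ n^{8K^4} & \textrm{ and } & e^{\theta w}\ =\ n^{8K^4+2}.
\end{eqnarray*}

(i) Choose $k$ such that $H_k(\eta)=T$. Lemma \ref{lm:exp} with parameter $-\theta$, together with (\ref{gronwall}), gives
\begin{equation*}
(P_te^{-\theta H_k})(\eta) \ \le \ e^{8K^2\theta^2t-\theta(T-t)} \ \le \ n^{8K^4}e^{-\theta(K+1)w} \ = \ n^{-2}e^{-\theta Kw}.
\end{equation*}
Since $H_k\le Kw$ on $\cA$, the claim follows from Markov's inequality.

(ii) Set $\lambda:=\theta-8K^2\theta^2\ge\theta/2$. For any $k$, Lemma \ref{lm:exp} shows that $f:=e^{\theta H_k}-2K$ satisfies $\cL f\le-\lambda f$. By (\ref{gronwall}), we deduce that for $t\ge T$,
\begin{equation*}
(P_te^{\theta H_k})(\eta) \ \le \ 2K+e^{\theta T-\lambda t} \ \le \ 2K+e^{8K^2\theta^2T} \ \le \ 3Kn^{8K^4}.
\end{equation*}
Thus $P_t(\eta,\{H_k>w\})\le 3K/n^2$. By (\ref{sandwich}), the $n$ sets $\{H_k>w\}$ cover $\cA^c$, and a union bound concludes the proof.
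\end{proof}

\section{Loss of memory in the liquid phase}
\label{sec:memory}

\subsection{Two tagged particles}
\label{sec:tags}

We first compare two configurations $\xi+\delta^a$ and $\xi+\delta^b$, made of a common \emph{background} $\xi$ of $m-1$ particles and one \emph{tag} each, at sites $a,b\in[n]$. Following \cite{HS}, we let the background evolve as a zero-range process, and we add an independent clock of rate $1$. When the clock rings, a single uniform site is drawn, and every tag whose current site has no background particle moves there. This defines a Markov chain $(\xi(t),a(t),b(t))$, whose generator we denote by $\cG$. Since
\begin{eqnarray*}
\ind{\xi_i+\delta^a_i>0} & = & \ind{\xi_i>0}+\ind{i=a,\ \xi_a=0},
\end{eqnarray*}
the process $\xi(t)+\delta^{a(t)}$ is a zero-range process with $m$ particles, and likewise for $\xi(t)+\delta^{b(t)}$. Hence,
\begin{eqnarray}
\label{coupling}
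\left\|P_t(\xi+\delta^a,\cdot)-P_t(\xi+\delta^b,\cdot)\right\|_{\tv} & \le & \PP\left(a(t)\ne b(t)\right).
\end{eqnarray}
Note also that the tags never separate once they have met.

\subsection{Drift inequalities}

Until the end of Section \ref{sec:proofmemory}, the quantities $\kappa,S,H_k$ refer to the background: they are given by (\ref{def:H}) with $m-1$ in place of $m$, and are evaluated at $\xi$. We now take $\theta:=\frac{1}{16K^2}$, and we set
\begin{equation*}
V_k:=e^{\theta H_k},\qquad \oV:=\frac 1n\sum_{k=1}^nV_k,\qquad W:=1+V_a+V_b+\frac{8}{\theta}\oV,\qquad D:=(1+\xi_a+\xi_b)\ind{a\ne b}.
\end{equation*}
We show that $W$ is pulled towards bounded values, that it controls $D$, and that $D$ has a fair chance of decreasing.

\begin{lemma}[Confinement]\label{lm:W}
We have $\cG W\le-\frac{\theta}{4}W+R$, where $R:=3+\frac 8\theta$.
\end{lemma}

\begin{proof}
For a fixed site $k$, Lemma \ref{lm:exp} gives $\cG V_k\le-\frac\theta2V_k+1$. By averaging, $\oV$ satisfies the same inequality. For $V_a$, the motion of the tag adds the term $\ind{\xi_a=0}(\oV-V_a)\le\oV$, and similarly for $V_b$. Altogether,
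\[
\cG W \ \le \ -\frac\theta2(V_a+V_b)-2\oV+2+\frac 8\theta \ \le \ -\frac\theta4W+R.\qedhere
\]
\end{proof}

\begin{lemma}[Heights below the tags]\label{lm:DW}
We have $\theta^2D\le W$.
\end{lemma}

\begin{proof}
By the definition of $H_k$ and the Cauchy--Schwarz inequality,
\begin{equation*}
S \ \le \ \left(\kappa-\frac{m-1}{2(n-1)}\right)S \ = \ \sum_{k=1}^n\xi_kH_k \ \le \ \sqrt{S}\,\left(\sum_{k=1}^n(H_k)_+^2\right)^{1/2}.
\end{equation*}
Thus $S\le\sum_k(H_k)_+^2$. As $z_+^2\le e^z$ for all real $z$, we obtain $\theta^2S\le n\oV$. Now $\xi_k\le\kappa\xi_k\le H_k+S/n$, so that $\theta^2\xi_k\le V_k+\oV$ for every $k$. Taking $k=a$ and $k=b$ gives the claim.
\end{proof}

\begin{lemma}[Progress towards coalescence]\label{lm:D}
On $\{a\ne b\}$, we have $\cG\,9^{-D}\ge 9^{-D}$.
\end{lemma}

\begin{proof}
The transitions that lower $D$ by one unit have total rate at least $\frac12$. Indeed, if $\xi_a=\xi_b=0$, then the tags merge at rate $1$. Otherwise, a background particle leaves the set $\{a,b\}$ at rate at least $\frac{n-2}{n}\ge\frac 12$. On the other hand, $D$ can only increase when a background particle enters $\{a,b\}$ or when the clock of the tags rings, and these events have total rate at most $3$. Consequently, $\cG\,9^{-D}\ge\left(\frac{9-1}{2}-3\right)9^{-D}=9^{-D}$.
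\end{proof}

\subsection{Proof of the loss of memory}
\label{sec:proofmemory}

\begin{proof}[Proof of Proposition \ref{pr:memory}]
Consider the function
\begin{eqnarray*}
U \ := \ W\ind{a\ne b}+B\left(1-9^{-D}\right), & \textrm{ where } & B \ := \ R\cdot 9^{8R/\theta^3}.
\end{eqnarray*}
Since $W\ge 1$, we have $\ind{a\ne b}\le U\le(1+B)W$. On $\{a=b\}$, both $U$ and $\cG U$ vanish. On $\{a\ne b\}$, we have $\cG(W\ind{a\ne b})\le\cG W$ because $W\ge 0$, so Lemmas \ref{lm:W} and \ref{lm:D} give
\begin{equation*}
\cG U \ \le \ -\frac\theta4W+R-B\,9^{-D} \ \le \ -\frac\theta8W.
\end{equation*}
The second inequality is clear if $W\ge 8R/\theta$. Otherwise, Lemma \ref{lm:DW} gives $D\le 8R/\theta^3$, and then $B\,9^{-D}\ge R$. We conclude that $\cG U\le-cU$ everywhere, with $c:=\frac{\theta}{8(1+B)}$. Moreover, $\theta H_k\le\xi_k$ for all $k$, so that $W\le Re^{\|\xi\|_\infty}$. By (\ref{coupling}) and (\ref{gronwall}),
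\begin{equation}
\label{adjacent}
\left\|P_t(\xi+\delta^a,\cdot)-P_t(\xi+\delta^b,\cdot)\right\|_{\tv} \ \le \ e^{-ct}\,U(\xi,a,b) \ \le \ (1+B)R\,e^{\|\xi\|_\infty-ct}.
\end{equation}

Now let $x,y\in\Omega$ be arbitrary. Transform $x$ into $y$ one particle at a time, always moving a particle from a site that is higher than in $y$ to a site that is lower than in $y$. This takes at most $m\le Kn$ steps, and no height ever exceeds $\max(\|x\|_\infty,\|y\|_\infty)$. Summing (\ref{adjacent}) over these steps proves the claim, with $C:=K(1+B)R$.
\end{proof}

\subsection{Proof of the main result}
\label{sec:conclusion}

It remains to prove Theorem \ref{th:uniform}, which implies Theorem \ref{th:main} as we have seen. Letting $t\to\infty$ in Proposition \ref{pr:dissolution}(ii) shows that $\pi(\cA^c)\le 3K/n$ for large $n$.

\begin{proof}[Proof of the upper bound]
Let $t:=T(\eta)$ and $s:=2w/c$. Since $\pi$ is stationary,
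\begin{eqnarray*}
P_{t+s}(\eta,\cdot)-\pi & = & \sum_{x,y\in\Omega}P_t(\eta,x)\pi(y)\left(P_s(x,\cdot)-P_s(y,\cdot)\right).
\end{eqnarray*}
We apply Proposition \ref{pr:memory} to the pairs $(x,y)\in\cA\times\cA$. By Proposition \ref{pr:dissolution}(ii), the other pairs have total weight at most $6K/n$. Therefore,
\begin{eqnarray*}
\left\|P_{t+s}(\eta,\cdot)-\pi\right\|_{\tv} & \le & Cne^{-w}+\frac{6K}{n}.
\end{eqnarray*}
This bound does not depend on $\eta$ and tends to $0$. For large $n$, we thus have $\tmix(\eta;\varepsilon)\le T(\eta)+2w/c$ for all $\eta\in\Omega$.
\end{proof}

\begin{proof}[Proof of the lower bound]
For $0\le t\le T(\eta)-(K+1)w$, Proposition \ref{pr:dissolution}(i) gives
\begin{equation*}
\left\|P_t(\eta,\cdot)-\pi\right\|_{\tv} \ \ge \ \pi(\cA)-P_t(\eta,\cA) \ \ge \ 1-\frac{3K}{n}-\frac{1}{n^2}.
\end{equation*}
For large $n$ the right-hand side exceeds $\varepsilon$, so that $\tmix(\eta;\varepsilon)\ge T(\eta)-(K+1)w$ for all $\eta\in\Omega$.
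\end{proof}

\end{document}
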